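\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Dimension drop for Salem convolutions]{Strict Hausdorff-dimension drop for Salem convolutions: general digits in degree four and examples in every degree}
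\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ be a Salem number, and let $\nu$ be the law of $\sum_{j\ge0}a_j\beta^{-j}$, where the digits are independent and identically distributed on a finite subset of $\QQ(\beta)$. For every quartic $\beta$ we prove that $\dimH\nu<1$, whatever the digits and weights. This was known for two digits of equal weight. We also obtain a drop in every degree: for each $N\ge200$ and each even $d\ge4$, an explicit Salem number $\beta<N$ of degree $d$ satisfies
\[
 \dimH\nu\le1-\frac1{200\log N}
\]
for equal weights on $\{0,\ldots,N-1\}$. Both results come from an entropy inequality in which the unit-circle conjugates are observed through Gaussian noise. Finally, for any Salem number of degree $d$, full dimension forces Fourier decay of order $(\log|t|)^{-1/2}$, full $L^q$ dimension for $1<q\le d/(d-2)$, and absolute continuity of $\nu*\nu$. No proof is computer-assisted.
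\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Given $\beta>1$ and a finitely supported probability measure $\mu$ on $\RR$, put
\[
 X=\sum_{j=0}^\infty a_j\beta^{-j},\qquad \nu_{\beta,\mu}=\Law(X),
\]
where the digits $a_j$ are independent with law $\mu$. Let $\mu_N$ be the uniform law on $\{0,\ldots,N-1\}$. Up to an affine map, $\nu_{\beta,\mu_2}$ is the classical Bernoulli convolution. For $\beta<N$ the measure $\nu_{\beta,\mu_N}$ has an interval as its support and has similarity dimension above one, so its expected dimension is one. We study when the Hausdorff dimension
\[
 \dimH\nu=\inf\{\dimH F:\ F\text{ Borel},\ \nu(F)=1\}
\]
is nevertheless smaller. This implies that $\nu$ is singular, and that its correlation dimension is below one.

An algebraic integer $\beta>1$ of degree $d=2m+2\ge4$ is a Salem number if its other conjugates are $\beta^{-1}$ and $m$ complex pairs of modulus one. For these parameters, the known cases of dimension drop for equal weights in the overlapping range have $d=4$ and $N=2$. There are two such numbers, $\beta_1\approx1.722$ and $\beta_2\approx1.883$. Our main result removes the restrictions on digits and weights in degree four, and gives a drop in every degree for one fixed digit set.

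\begin{theorem}[Main theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] Let $\beta$ be any quartic Salem number, and let $\mu$ be any finitely supported probability measure on $\QQ(\beta)$. Then
\[
 \dimH\nu_{\beta,\mu}<1.
\]
\item[(ii)] Let $N\ge200$, put $A=\lfloor2N/3\rfloor$, and let $d\ge4$ be even. The largest real root $\beta$ of $x^d-Ax^{d-1}-Ax+1$ is a Salem number of degree $d$ in $(A,A+1)$, and
\[
 \dimH\nu_{\beta,\mu_N}\le1-\frac1{200\log N}.
\]
\end{enumerate}
\end{theorem}

Part (i) includes every biased Bernoulli convolution at $\beta_1$ and $\beta_2$, and all convolution powers of these measures. Some arithmetic condition on the digits is necessary. Indeed, $\nu_{\beta_1,\mu_2}$ has correlation dimension above $1/2$ \cite[Theorem~1.2]{CFMZ1}. By Marstrand's projection theorem, equal weights on $\{0,1,x,1+x\}$ therefore give an absolutely continuous measure at $\beta_1$ for almost every real $x$.

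\subsection{Previous results and consequences of full dimension}

Garsia \cite{Garsia} proved the entropy drop for Pisot numbers in $(1,2)$. Breuillard and Varj\'u \cite{BV} extended his inequality, with the Mahler measure in place of $\beta$, to algebraic numbers of Mahler measure below two with no conjugate on the unit circle. They also observed that a unit $\beta\in(1,2)$ which is neither Pisot nor Salem admits an integer digit law of full dimension. The conclusion of Theorem~\ref{thm:main}(i) thus fails for all such units. For Salem parameters, Feng \cite{Feng} studied the multifractal spectrum, and Marshall-Maldonado and Solomyak \cite[Appendix~B]{MMS} obtained a Fourier bound that decays more slowly than any iterated logarithm.

Three recent papers are closest to this one. OpenAI \cite{OpenAI} proved that $\nu_{\beta,\mu_2}$ is singular for $\beta_1$, $\beta_2$, and a number of degree $31$ that is neither Pisot nor Salem. Cheng, Fang, Ma and Zhang \cite{CFMZ1} proved that the correlation dimension is below one for $\beta_1$ and $\beta_2$. In a sequel \cite{CFMZ2} they proved the same for the Hausdorff dimension, with deficits at least $1.4\cdot10^{-23}$ and $7.8\cdot10^{-22}$. The Salem results in all three papers concern two digits of equal weight and degree four. We do not improve their numerical bounds.

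Our second theorem holds for every Salem number. Write $e(t)=e^{2\pi it}$ and $\widehat\nu(t)=\EE\,e(tX)$. For $q>1$, the $L^q$ dimension is
\[
 D_q(\nu)=\liminf_{n\to\infty}\frac{-\log\sum_I\nu(I)^q}{(q-1)n\log\beta},
\]
where $I$ runs over the grid intervals of length $\beta^{-n}$. The correlation dimension is $D_2$, and always $D_q\le\dimH$.

\begin{theorem}[Consequences of full dimension]\label{thm:full}
Let $\beta$ be a Salem number of degree $d$, let $\mu$ be a finitely supported probability measure on $\QQ(\beta)$, and put $\nu=\nu_{\beta,\mu}$. If $\dimH\nu=1$, then
\begin{enumerate}
\item[(a)] $\widehat\nu(t)=O\bigl((\log|t|)^{-1/2}\bigr)$ as $|t|\to\infty$;
\item[(b)] $D_q(\nu)=1$ for $1<q\le d/(d-2)$;
\item[(c)] $\nu*\nu$ is absolutely continuous.
\end{enumerate}
\end{theorem}

By (b), in every degree
\[
 \dimH\nu<1\quad\Longleftrightarrow\quad D_{d/(d-2)}(\nu)<1.
\]
For $d=4$ the exponent is two, so the qualitative theorems of \cite{CFMZ1} and \cite{CFMZ2} turn out to be equivalent.

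\subsection{Noisy observations and packet doubling}

For suitable $\eta\in\QQ(\beta)$, a trace identity shows that the early digits influence $\eta\beta^jX$ modulo one mainly through a random walk in $\CC^m$. The coordinates of this walk are the unit-circle conjugates of the partial sums. We reveal its position once every $L$ steps, with a Gaussian error of size about $\sqrt L$. Each observation carries information at most $m\log3$.

If the unit-circle conjugates of $\eta$ are $O(L^{-1/2})$, the observations predict each phase $\eta\beta^jX$ with a bias comparable to $c=|\widehat\nu(\eta\beta^L)|$. A Riesz product converts this bias into an entropy saving of order $c^2$ per step. The dimension therefore drops once $c^2$ is large compared with $m/L$. Riesz products were used for this purpose in \cite[Lemma~2.1]{CFMZ2}, and positive trigonometric products also appear in \cite{OpenAI}. The observations replace the loss $2\log L$ per block in \cite{CFMZ2} by a bounded loss per conjugate pair. This makes Theorem~\ref{thm:main}(ii) uniform in $d$.

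In degree four we obtain $\eta$ by repeated multiplication by $\beta^L-1$, at return times $L$ of the rotation by the unit-circle conjugate. This device is due to \cite{CFMZ1,OpenAI}, and the words \emph{packet} and \emph{action} come from \cite{CFMZ1}. Those papers use a reciprocal symmetry of the frequency and the explicit zeros of the cosine. Neither is available for general digits in $\QQ(\beta)$. We instead find, by counting lattice points, a starting frequency whose entire orbit avoids the zeros with enough room to absorb all later perturbations.

\subsection{Scope and organization}

We do not decide whether $\dimH\nu_{\beta,\mu_2}<1$ for any Salem number $\beta\in(1,2)$ of degree at least six. With $m$ conjugate pairs, one step of the iteration doubles the action, while Dirichlet's theorem guarantees only a factor of about $1+2/m$ in the logarithm of the inverse amplitude. This is a gain only for $m=1$. A proof of full dimension would, by Theorem~\ref{thm:full}(a), give Fourier decay far beyond that of \cite{MMS}.

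Section~\ref{sec:prelim} collects the lattice and entropy estimates, and Section~\ref{sec:entropy} proves the entropy inequality. Theorem~\ref{thm:main}(i) is proved in Sections~\ref{sec:packets} and~\ref{sec:returns}, Theorem~\ref{thm:main}(ii) in Section~\ref{sec:degrees}, and Theorem~\ref{thm:full} in Section~\ref{sec:full}.

\section{Algebraic preliminaries and entropy of finite sums}\label{sec:prelim}

Fix a Salem number $\beta$ of degree $d=2m+2$ and a finitely supported law $\mu$ on $K=\QQ(\beta)$, and write $\nu=\nu_{\beta,\mu}$. A single digit gives a point mass, so we assume that there are at least two. After a translation, one of them is $0$. Logarithms are natural unless a base is shown. The letter $C$ denotes constants that may depend on $\beta$ and $\mu$. We write $H$ for Shannon entropy, $h$ for differential entropy, and $I(\cdot\,;\cdot)$ for mutual information.

Let $x\mapsto x'$ be the embedding of $K$ with $\beta'=\beta^{-1}$. Let $\sigma_1,\ldots,\sigma_m$ be the embeddings that send $\beta$ into the upper half-plane. Put
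\[
 \Delta(x)=\Bigl(\sum_{s=1}^m|\sigma_s(x)|^2\Bigr)^{1/2},
\]
so that $\Delta(\beta x)=\Delta(x)$. These embeddings place $K$ in $K_\RR=\RR\times\RR\times\CC^m$, which we norm by $|(x_1,x_2,z)|=|x_1|+|x_2|+|z|$, with $|z|$ Euclidean. For $a\in K$ and $x=(x_1,x_2,z)$, the trace form is
\[
 \Tr(ax)=ax_1+a'x_2+2\Re\sum_s\sigma_s(a)z_s.
\]

Let $\Gamma$ be the $\ZZ[\beta]$-module generated by the digits, and let
\[
 \Gamma^*=\{\eta\in K:\Tr(\eta\Gamma)\subset\ZZ\}.
\]
These are dual lattices in $K_\RR$, both invariant under $\beta^{\pm1}$. A fixed integer multiple of $\Gamma^*$ consists of algebraic integers. Hence the absolute field norm is bounded away from zero on $\Gamma^*\setminus\{0\}$. For $\eta\in K$, the symbol $|\eta|$ always means the real absolute value.

The function $\Phi(x)=\sum_a\mu(a)e(\Tr(ax))$ is $\Gamma^*$-periodic and has a Lipschitz constant $B>0$. For $t\in\RR$ define
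\[
 \varphi(t)=\Phi(t,0,0),\qquad \psi(t)=\Phi(0,t,0),\qquad
 \|t\|=\dist\bigl((t,0,0),\Gamma^*\bigr).
\]
Independence of the digits gives
\begin{equation}\label{eq:product}
 \widehat\nu(t)=\prod_{j\le0}\varphi(t\beta^j),
 \qquad |\widehat\nu(\beta t)|\le|\widehat\nu(t)|.
\end{equation}
The function $\|\cdot\|$ is even and subadditive, and $\|t\|\le|t|$. For $s,t\in\RR$ and $\eta\in\Gamma^*$, periodicity gives
\begin{gather}
 |\varphi(s+t)-\varphi(s)|\le B\|t\|,\qquad |\varphi(t)|\ge1-C\|t\|^2,\label{eq:phi}\\
 \|\eta\|\le|\eta'|+\Delta(\eta),\qquad |\varphi(\eta)-\psi(-\eta')|\le B\Delta(\eta).\label{eq:trace}
\end{gather}
We also use the bound
\begin{equation}\label{eq:variance}
 |\EE\,e(Z)|\ge\EE\cos2\pi(Z-\EE Z)\ge1-2\pi^2\Var Z
\end{equation}
for a real random variable $Z$ of finite variance.

Self-similar measures are exact dimensional \cite{FH}, and consequently
\begin{equation}\label{eq:entropy-dimension}
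 \dimH\nu=\lim_{n\to\infty}\frac{H(\lfloor\beta^nX\rfloor)}{n\log\beta}.
\end{equation}
Put $Y_n=\sum_{i=0}^{n-1}a_i\beta^{n-1-i}\in\Gamma$. Then
\begin{equation}\label{eq:Y}
 |\beta^{n-1}X-Y_n|\le C,\qquad |Y_n'|\le C,\qquad |\sigma_s(Y_n)|\le Cn.
\end{equation}
The next estimates are of the kind introduced by Garsia \cite{Garsia}.

\begin{lemma}\label{lem:garsia}\leavevmode
\begin{enumerate}
\item[(i)] $H(Y_n)\ge n\log\beta\cdot\dimH\nu$ for every $n\ge1$.
\item[(ii)] A unit interval contains at most $Cn^{2m}$ values of $Y_n$. Consequently $H(\lfloor\beta^nX\rfloor)\ge H(Y_n)-2m\log n-C$.
\item[(iii)] If a $\Gamma$-valued random variable satisfies $|Y|\le R$, $|Y'|\le C$ and $\Var\sigma_s(Y)\le V$ for all $s$, where $R,V\ge1$, then $H(Y)\le\log R+m\log V+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variable $Y_{kn}$ is a function of $k$ copies of $Y_n$. By \eqref{eq:Y}, $H(\lfloor\beta^{kn}X\rfloor)\le kH(Y_n)+C$, and (i) follows from \eqref{eq:entropy-dimension}. The values counted in (ii) are points of $\Gamma$ in a box with two bounded sides and $2m$ sides of length $Cn$.

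For (iii), add to $Y$ an independent uniform point of a fundamental cell of $\Gamma$. The sum has differential entropy $H(Y)$ plus a constant. Its $d$ real coordinates have variances at most $CR^2,C,CV,\ldots,CV$. Subadditivity and the Gaussian upper bound for entropy finish the proof.
\end{proof}

\section{An entropy inequality from noisy observations}\label{sec:entropy}

Let $k_\beta$ be the least integer with $\beta^{k_\beta}>2$. Let $v>0$ be an upper bound for $\Var a_0'$ and for each $\Var\sigma_s(a_0)$.

\begin{proposition}\label{prop:entropy}
Let $\eta\in\Gamma^*\setminus\{0\}$, let $L\ge1$ be an integer, and suppose that
\[
 0<c\le|\widehat\nu(\eta\beta^L)|
 \left(1-\frac{2\pi^2v|\eta'|^2}{\beta^2-1}\right)
 \exp\bigl(-4\pi^2vL\Delta(\eta)^2\bigr).
\]
Then
\begin{equation}\label{eq:entropy-inequality}
 (1-\dimH\nu)\log\beta\ge\frac{c^2}{2k_\beta(1+c)}-\frac{m\log3}{L}.
\end{equation}
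\end{proposition}
\begin{proof}
Let $n=ML$. In this proof, $O(1)$ denotes a bound independent of $M$. For $0\le l<M$ and $1\le s\le m$, let $G_{l,s}$ be a centered circular complex Gaussian with $\EE|G_{l,s}|^2=vL$. Take these variables independent of one another and of the digits. The observations are
\[
 S_{l,s}=\sum_{0\le i<lL}\sigma_s(a_i\beta^{-i})+G_{l,s},\qquad S=(S_{l,s})_{l,s}.
\]
With $S_{-1,s}=0$, each increment $S_{l,s}-S_{l-1,s}$ has variance at most $3vL$. Its entropy is thus at most $\log(3\pi evL)$, whereas $h(G_{l,s})=\log(\pi evL)$. Passing to increments preserves volume, so
\begin{equation}\label{eq:information}
 I\bigl((a_i);S\bigr)=h(S)-h(G)\le Mm\log3.
\end{equation}

For $0\le j<n$, put $l=\lfloor j/L\rfloor$ and $\theta_j=2\Re\sum_s\sigma_s(\eta\beta^j)S_{l,s}$. Applying $\Tr(a_i\eta\beta^{j-i})\in\ZZ$ for each $i<lL$ gives, modulo one,
\[
 \eta\beta^jX+\theta_j\equiv
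 \eta\beta^j\sum_{i\ge lL}a_i\beta^{-i}
 -\eta'\sum_{i<lL}a_i'\beta^{i-j}
 +2\Re\sum_s\sigma_s(\eta\beta^j)G_{l,s}.
\]
The three terms on the right are independent. The first has the law of $\eta\beta^{j-lL}X$, with $j-lL<L$. The second has variance at most $v|\eta'|^2/(\beta^2-1)$. The third is Gaussian with variance $2vL\Delta(\eta)^2$. By \eqref{eq:product} and \eqref{eq:variance}, $|\EE\,e(\eta\beta^jX+\theta_j)|\ge c$. After adding a deterministic constant to each $\theta_j$, we have
\begin{equation}\label{eq:bias}
 \EE\cos2\pi(\eta\beta^jX+\theta_j)\ge c\qquad(0\le j<n).
\end{equation}

Put $b=c/(1+c)$ and form the Riesz product
\[
 R_S(x)=\prod_{\substack{0\le j<n\\k_\beta\mid j}}
 \bigl(1+b\cos2\pi(\eta\beta^jx+\theta_j)\bigr).
\]
For $|u|\le b$ one has $\log(1+u)\ge u-b^2/(2(1-b))$. Hence \eqref{eq:bias} gives
\begin{equation}\label{eq:gain}
 \EE\log R_S(X)\ge\frac n{k_\beta}\cdot\frac{c^2}{2(1+c)}.
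\end{equation}
Apart from the term $1$, every term in the expansion of $R_S$ has a frequency of modulus at least $\tau_0=|\eta|(\beta^{k_\beta}-2)/(\beta^{k_\beta}-1)$. Let $w(x)=\sin^2(\pi\tau x)/(\pi^2\tau x^2)$, where $\tau<\tau_0$ is so small that $w>0$ on the closed unit neighborhood of the support of $\nu$. This is a probability density whose Fourier transform is supported in $[-\tau,\tau]$. Thus $wR_S$ is a probability density for every value of $S$.

Let $\widetilde X=\beta^{-n}(\lfloor\beta^nX\rfloor+U)$, with $U$ uniform on $[0,1]$ and independent of everything else. We have $|\widetilde X-X|\le\beta^{-n}$, and $\log R_S$ has Lipschitz constant $O(\beta^n)$. Gibbs' inequality, applied conditionally on $S$, gives
\[
 h(\widetilde X\mid S)\le-\EE\log\bigl(w(\widetilde X)R_S(\widetilde X)\bigr)
 \le-\EE\log R_S(X)+O(1).
\]
Also $I(\widetilde X;S)\le I((a_i);S)$ by data processing. By \eqref{eq:information} and \eqref{eq:gain},
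\[
 H(\lfloor\beta^nX\rfloor)-n\log\beta=h(\widetilde X)
 \le\frac{nm\log3}L-\frac{nc^2}{2k_\beta(1+c)}+O(1).
\]
Divide by $n$ and use \eqref{eq:entropy-dimension}.
\end{proof}

\section{Packets and a seed obtained by counting}\label{sec:packets}

In this section and the next, $d=4$ and $\zeta=\sigma_1(\beta)$.

\begin{definition}
A \emph{packet} is a pair $(\eta,\ell)$, where $\eta\in\Gamma^*\setminus\{0\}$ and $\ell\ge0$ is an integer, such that $|\eta|\le\beta^\ell$ and $|\eta'|\le1$. Its amplitude is $\Delta(\eta)$. The \emph{action} and the \emph{margin} of an element $\eta\in\Gamma^*$ are
\[
 E(\eta)=\sum_{j\le0}\|\eta\beta^j\|^2<\infty,\qquad
 \rho(\eta)=\inf_{j\in\ZZ}|\varphi(\eta\beta^j)|.
\]
\end{definition}

For a packet, \eqref{eq:trace} gives $\|\eta\beta^j\|\le\beta^{-j}+\Delta(\eta)$. Therefore
\begin{equation}\label{eq:tail}
 \sum_{j\le T}\|\eta\beta^j\|^2\le E(\eta)+C\bigl(1+T\Delta(\eta)^2\bigr)\qquad(T\ge0).
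\end{equation}

\begin{lemma}\label{lem:doubling}
Let $(\eta,\ell)$ be a packet of amplitude $\Delta$. Let $g\ge1$ and $L\ge\ell+2g$ be integers, and put $\eta^+=(\beta^L-1)\eta$. Then $(\eta^+,\ell+L)$ is a packet of amplitude $|\zeta^L-1|\Delta$, and
\begin{align}
 \rho(\eta^+)&\ge\rho(\eta)-B(\beta^{-g}+\Delta),\label{eq:margin}\\
 \sqrt{E(\eta^+)}&\le\sqrt{2E(\eta)}+C\sqrt{1+L\Delta^2}.\label{eq:action}
\end{align}
\end{lemma}
\begin{proof}
The first assertion follows by applying the embeddings to $\eta^+$. Write $\eta^+\beta^j=x_j+y_j$, where
\[
 (x_j,y_j)=
 \begin{cases}
  (\eta\beta^{j+L},\,-\eta\beta^j),&j\le-\ell-g,\\
  (-\eta\beta^j,\,\eta\beta^{j+L}),&j>-\ell-g.
 \end{cases}
\]
In the first range, $\|y_j\|\le\beta^{j+\ell}\le\beta^{-g}$. In the second, $j+L>g$ and $\|y_j\|\le\beta^{-j-L}+\Delta$. Since $|\varphi|$ is even, \eqref{eq:phi} gives \eqref{eq:margin}.

The second range contains at most $L$ indices $j\le0$, so the same bounds give $\sum_{j\le0}\|y_j\|^2\le C(1+L\Delta^2)$. Using \eqref{eq:tail} with $T=L$ in the first range, we get
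\[
 \sum_{j\le0}\|x_j\|^2\le2E(\eta)+C(1+L\Delta^2).
\]
Minkowski's inequality now gives \eqref{eq:action}.
\end{proof}

To iterate \eqref{eq:margin}, we need a margin much larger than the amplitude.

\begin{lemma}\label{lem:seed}
There is a packet $(\eta_0,\ell_0)$ with $\rho(\eta_0)\ge8B\Delta(\eta_0)>0$.
\end{lemma}
\begin{proof}
Let $f$ be $\varphi$ or $\psi$. It is an exponential sum with $n\ge2$ distinct real frequencies, where $n$ is the number of digits. The Tur\'an--Nazarov inequality \cite{Nazarov} states that
\[
 \sup_J|f|\le\bigl(C|J|/|F|\bigr)^{n-1}\sup_F|f|
\]
for every interval $J$ and every $F\subset J$ of positive measure. The supremum of $|f|$ over a unit interval is bounded below independently of the interval. Indeed, the exponentials are linearly independent on $[0,1]$, and a translation changes only the arguments of their coefficients. With $\alpha=1/(n-1)$, it follows that
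\begin{equation}\label{eq:sublevel}
 \bigl|\{t\in[-T,T]:|f(t)|<\varepsilon\}\bigr|\le C(1+T)\varepsilon^\alpha.
\end{equation}
Fix $t_0>0$ such that $|\varphi|,|\psi|\ge1/2$ on $[-t_0,t_0]$.

Let $\delta>0$ be small, put $R=\delta^{-3}$, and consider
\[
 \mathcal B=\{\eta\in\Gamma^*:\ |\eta|\le R,\ |\eta'|\le R,\ \Delta(\eta)\le\delta\}.
\]
A symmetric convex body in $\RR^4$ contains at least $2^{-4}\,\mathrm{volume}/\mathrm{covolume}$ points of a lattice. Hence $\#\mathcal B\ge C^{-1}R^2\delta^2$. Call $\eta\in\mathcal B$ \emph{bad at $j$} if $|\varphi(\eta\beta^j)|<8B\delta$.

Fix $j$ and put $T=R\beta^{-|j|}$. If $j\le0$, set $x(\eta)=\eta\beta^j$ and $f=\varphi$. If $j>0$, set $x(\eta)=(\eta\beta^j)'$ and $f=\psi$. In both cases $|x(\eta)|\le T$, and the other real conjugate of $\eta\beta^j$ has modulus at most $R^2/T$. If $\eta$ is bad at $j$, then $|f(x(\eta))|<9B\delta$ by \eqref{eq:trace}. For small $\delta$ this forces $T\ge t_0$, so only $O(\log(1/\delta))$ values of $j$ have bad points.

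For such a $j$, divide the line into intervals of length $\delta$. If one of them contains $x(\eta)$ for a bad $\eta$, then $|f|<10B\delta$ throughout it. By \eqref{eq:sublevel} there are at most $CT\delta^{\alpha-1}$ such intervals. For distinct $\eta,\xi\in\mathcal B$, the lower bound on the field norm gives
\[
 |x(\eta)-x(\xi)|\cdot\frac{2R^2}T\cdot(2\delta)^2\ge C^{-1}.
\]
Each interval therefore accounts for at most $1+CR^2\delta^3/T$ points. This is $O(R^2\delta^3/T)$, because $R^2\delta^3/T\ge R\delta^3=1$. So at most $CR^2\delta^{2+\alpha}$ points are bad at $j$.

The proportion of $\mathcal B$ that is bad at some $j$ is thus $O(\delta^\alpha\log(1/\delta))$, while $\#\mathcal B\to\infty$ as $\delta\to0$. For small $\delta$, some nonzero $\eta\in\mathcal B$ is never bad, and then $\rho(\eta)\ge8B\delta\ge8B\Delta(\eta)$. Multiplication by a power of $\beta$ preserves $\rho$ and $\Delta$ and achieves $|\eta'|\le1$. Any sufficiently large $\ell_0$ completes the packet.
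\end{proof}

\section{Iterated returns and the quartic case}\label{sec:returns}

As in \cite[Section~5]{CFMZ1}, the delays will be geometrically growing multiples of best return times.

\begin{theorem}\label{thm:iteration}
There are packets $(\eta_k,\ell_k)$, integers $T_k\ge2^{3^k}$, and a constant $C$ such that, for all $k\ge0$,
\[
 T_k\Delta(\eta_k)^2\le C,\qquad
 |\widehat\nu(\eta_k\beta^{T_k})|\ge\exp(-C2^k).
\]
\end{theorem}
\begin{proof}
Start from the packet of Lemma~\ref{lem:seed}, and write $\Delta_k,E_k,\rho_k$ for the amplitude, action and margin of $\eta_k$. Choose an integer $M\ge\max\{\ell_0,1\}$ so large that the numbers $g_k=4^{k-1}M$ satisfy $B\sum_{k\ge1}\beta^{-g_k}\le\rho_0/4$. Put $Q=7M$ and $R_k=16^kQ^{3^k}$.

For $k\ge1$, let $q_k$ be the least minimizer of $|\zeta^q-1|$ among the integers $1\le q\le R_k$. The sequence $(q_k)$ is nondecreasing, and Dirichlet's theorem gives $|\zeta^{q_k}-1|\le2\pi/R_k$. Define
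\[
 L_k=4^kMq_k,\qquad \eta_k=(\beta^{L_k}-1)\eta_{k-1},\qquad \ell_k=\ell_{k-1}+L_k.
\]
We have $\ell_{k-1}\le Mq_k(1+4+\cdots+4^{k-1})\le L_k/3$ and $2g_k\le L_k/2$. Lemma~\ref{lem:doubling} therefore applies at every step, and
\begin{equation}\label{eq:amplitude}
 \frac{\Delta_k}{\Delta_{k-1}}\le4^kM|\zeta^{q_k}-1|\le2\pi M4^{-k}Q^{-3^k}\le\frac12.
\end{equation}
In particular $\sum_k\Delta_k\le2\Delta_0$, so \eqref{eq:margin} gives
\[
 \rho_k\ge\rho_0-\rho_0/4-2B\Delta_0\ge\rho_0/2.
\]

Put $T_k=4^{k+1}MR_{k+1}=64^{k+1}MQ^{3^{k+1}}$, so that $T_k\ge L_{k+1}$. Multiplying the bounds in \eqref{eq:amplitude} yields
\[
 T_k\Delta_k^2\le\Delta_0^2MQ^3\,64^{k+1}(2\pi M)^{2k}\,4^{-k(k+1)},
\]
which is bounded in $k$. Now \eqref{eq:action} reads $\sqrt{E_{k+1}}\le\sqrt{2E_k}+C$, whence $E_k\le C2^k$.

By \eqref{eq:phi}, the condition $|\varphi(t)|\ge\rho_0/2$ implies $|\varphi(t)|\ge\exp(-C\|t\|^2)$, with $C$ depending also on $\rho_0$. Apply this to every factor of $\widehat\nu(\eta_k\beta^{T_k})$ in \eqref{eq:product}, and sum the exponents by \eqref{eq:tail}.
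\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $j_0\ge0$ with $2\pi^2v\beta^{-2j_0}\le(\beta^2-1)/2$. For large $k$, apply Proposition~\ref{prop:entropy} with $\eta=\eta_k\beta^{j_0}$ and $L=T_k-j_0$. Theorem~\ref{thm:iteration} allows the choice $c=\exp(-C2^k)$, with $C$ independent of $k$. Hence
\[
 (1-\dimH\nu)\log\beta\ge\frac{\exp(-2C2^k)}{4k_\beta}-\frac{\log3}{2^{3^k}-j_0}.
\]
The right side is positive for large $k$.
\end{proof}

\begin{corollary}
Let $\beta$ be a quartic Salem number. Let $X_1,\ldots,X_n$ be independent, each distributed as a Bernoulli convolution with ratio $\beta^{-1}$ and arbitrary bias. For all $x_1,\ldots,x_n\in\QQ(\beta)$, the law of $x_1X_1+\cdots+x_nX_n$ has Hausdorff dimension less than one.
\end{corollary}
\begin{proof}
Adding the series term by term gives independent, identically distributed digits in a finite subset of $\QQ(\beta)$.
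\end{proof}

\section{Salem numbers of every degree}\label{sec:degrees}

Let $N$, $A$ and $d=2m+2$ be as in Theorem~\ref{thm:main}(ii). Then $A\ge133$ and $3A/2\le N\le3A/2+1$. The polynomial
\[
 P(x)=x^{d-1}(x-A)-(Ax-1)
\]
arises from Salem's construction \cite{Salem} applied to the integer $A$. We need the following quantitative description of its roots.

\begin{lemma}\label{lem:roots}
The polynomial $P$ is the minimal polynomial of a Salem number $\beta\in(A,A+1)$. Its roots on the unit circle are at angular distance at least $2\pi/(d-1)$ from one another. Each such root $\lambda$ satisfies
\begin{equation}\label{eq:residue}
 \left|\frac{\lambda^{d-2}+1}{P'(\lambda)}\right|\le\frac1{m(A-1)(A-2)}.
\end{equation}
\end{lemma}
\begin{proof}
Write $P(x)=(Ax-1)(u(x)-1)$, where $u(x)=x^{d-1}(x-A)/(Ax-1)$. On the unit circle $|u|=1$, and
\[
 \frac{d}{d\theta}\arg u(e^{i\theta})=d-1-\frac{A^2-1}{|A-e^{i\theta}|^2}
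 \in\Bigl[2m-\frac2{A-1},\ d-1\Bigr].
\]
The winding number of $u$ is $d-2$. So $P$ has exactly $d-2$ roots on the circle, they have the stated separation, and
\[
 |P'(\lambda)|\ge(A-1)\Bigl(2m-\frac2{A-1}\Bigr)\ge2m(A-2).
\]
The equation $P(\lambda)=0$ can be rewritten as
\begin{equation}\label{eq:small}
 \lambda^{d-2}+1=\frac{1-\lambda^2}{\lambda(A-\lambda)}.
\end{equation}
The right side has modulus at most $2/(A-1)$, which proves \eqref{eq:residue}.

Since $P(A)<0<P(A+1)$ and $P$ is reciprocal, the other two roots are $\beta\in(A,A+1)$ and $\beta^{-1}$. The number $\beta$ is a unit, so it has a conjugate inside the unit disc, necessarily $\beta^{-1}$. By Kronecker's theorem, any other irreducible factor of $P$ is cyclotomic. For a root $\lambda$ of such a factor, \eqref{eq:small} shows that every conjugate of the algebraic integer $\lambda^{d-2}+1$ has modulus below one. Then $\lambda^{d-2}=-1$, and \eqref{eq:small} gives $\lambda^2=1$. This is impossible because $d$ is even.
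\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Here $\Gamma=\ZZ[\beta]$ and, by Euler's formula for the dual basis, $\Gamma^*=P'(\beta)^{-1}\ZZ[\beta]$. Put
\[
 \eta=\frac{\beta^{d-2}+1}{P'(\beta)},\qquad L=150m,\qquad v=0.19A^2.
\]
Then $v\ge N^2/12\ge\Var a_0$ and $2\pi^2v\le4A^2$. By \eqref{eq:residue},
\begin{equation}\label{eq:explicit-amplitude}
 \Delta(\eta)^2\le\frac1{m(A-1)^2(A-2)^2}\le\frac{1.05}{mA^4}.
\end{equation}
With $r=\beta^{-1}$, reciprocity gives $P'(\beta)=-\beta^{d-2}P'(r)$. Hence $\eta'=-\eta$ and
\[
 A\eta=\frac{1+r^{d-2}}{1+(d-1-dr/A)r^{d-2}}.
\]
It follows that $1\ge A\eta\ge1-(d-2)r^{d-2}\ge1-2A^{-2}$, and so $|N\eta-3/2|\le1/A$.

We estimate the factors of $\widehat\nu(\eta\beta^{L+1})=\prod_{j\le L+1}\varphi(\eta\beta^j)$. For $j=0$,
\[
 |\varphi(\eta)|=\frac{|\sin\pi N\eta|}{N\sin\pi\eta}
 \ge\frac{\cos(\pi/A)}{\pi(3/2+1/A)}>0.21.
\]
For $j\ne0$, put $\delta_j=\dist(\eta\beta^j,\ZZ)$ and $w_j=2\Re\sum_s\sigma_s(\eta\beta^j)$. If $j<0$, then $\delta_j\le A^{-1-|j|}$. If $j>0$, integrality of the trace gives $\delta_j\le A^{-1-j}+|w_j|$.

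The large sieve inequality \cite{MV}, in its dual form, states that
\[
 \sum_{j=1}^n\Bigl|\sum_iz_ie(j\theta_i)\Bigr|^2\le(n+\delta^{-1})\sum_i|z_i|^2
\]
whenever the $\theta_i$ are $\delta$-separated modulo one. By Lemma~\ref{lem:roots} and \eqref{eq:explicit-amplitude}, and since $L+d\le154m$,
\[
 \sum_{j=1}^{L+1}w_j^2\le2(L+d)\Delta(\eta)^2\le(18A^{-2})^2.
\]
Also $\sum_{j\ne0}A^{-2-2|j|}\le(2A^{-2})^2$. By Minkowski's inequality, the sum of $\delta_j^2$ over the nonzero $j\le L+1$ is at most $400A^{-4}$. From \eqref{eq:variance} we have $|\varphi(\eta\beta^j)|\ge1-4A^2\delta_j^2$. The product of these factors is therefore at least $1-1600A^{-2}>0.9$.

Apply Proposition~\ref{prop:entropy} to $\eta\beta$, with $k_\beta=1$. Since $|(\eta\beta)'|\le A^{-2}$, the last two factors in its hypothesis have product at least
\[
 \Bigl(1-\frac4{A^2(A^2-1)}\Bigr)\exp(-1260A^{-2})>0.92.
\]
We may thus take $c=0.173<0.21\cdot0.9\cdot0.92$, and \eqref{eq:entropy-inequality} gives
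\[
 (1-\dimH\nu)\log\beta\ge\frac{0.173^2}{2.346}-\frac{\log3}{150}
 >0.0127-0.0074>\frac1{200}.
\]
As $\beta<N$, this proves the theorem.
\end{proof}

\section{Consequences of full dimension}\label{sec:full}

We return to the general setting of Section~\ref{sec:prelim} and assume that $\dimH\nu=1$.

\subsection{Fourier decay}

\begin{proof}[Proof of Theorem~\ref{thm:full}(a)]
By Proposition~\ref{prop:entropy}, there is $\varepsilon_0>0$ such that every $\eta\in\Gamma^*\setminus\{0\}$ with $|\eta'|\le\varepsilon_0$ and $L\Delta(\eta)^2\le1$ satisfies
\begin{equation}\label{eq:lattice-decay}
 |\widehat\nu(\eta\beta^L)|\le CL^{-1/2}.
\end{equation}
We also have
\begin{equation}\label{eq:coercive}
 \|t\|^2\le C\sum_{i=0}^{d-1}\bigl(1-|\varphi(t\beta^i)|\bigr)\qquad(t\in\RR).
\end{equation}
Indeed, since $0$ is a digit, expanding $|\varphi|^2$ gives $\dist(at,\ZZ)^2\le C(1-|\varphi(t)|)$ for each digit $a$. The numbers $a\beta^i$ with $0\le i<d$ generate $\Gamma$ as a group. Hence the right side of \eqref{eq:coercive} bounds $\dist(\gamma t,\ZZ)^2$ for each $\gamma$ in a fixed basis of $\Gamma$. The numbers $\gamma t$ are the coordinates of $(t,0,0)$ in the dual basis, and \eqref{eq:coercive} follows.

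It suffices to treat $t=t_0\beta^n$ with $1\le t_0<\beta$ and $\widehat\nu(t)\ne0$. The numbers $c_j=|\widehat\nu(t_0\beta^j)|$ are nonincreasing. For a small constant $\kappa>0$, partition $\{0,\ldots,n\}$ into the intervals
\[
 J_l=\{j:\ c_ne^{l\kappa}\le c_j<c_ne^{(l+1)\kappa}\},\qquad l\ge0.
\]
For some $l$, the length $\Lambda=\#J_l$ is at least $(1-e^{-2\kappa})e^{-2l\kappa}n$. With $b=c_ne^{l\kappa}\le1$, this gives $nc_n^2\le\Lambda b^2/(1-e^{-2\kappa})$. We must therefore bound $\Lambda b^2$, and may assume that $\Lambda$ is large.

Put $s=t_0\beta^{1+\min J_l}$ and $L=\lfloor\Lambda/3\rfloor$. By \eqref{eq:product}, the product of $|\varphi(s\beta^j)|$ over $0\le j\le\Lambda-2$ is at least $e^{-\kappa}$. So \eqref{eq:coercive} gives
\[
 \sum_{j=0}^{2L}\|s\beta^j\|^2\le C\kappa.
\]
Let $\xi_j$ be a point of $\Gamma^*$ nearest to $(s\beta^j,0,0)$. For $0\le j<2L$, the lattice vector $\xi_{j+1}-\beta\xi_j$ has norm $O(\sqrt\kappa)$, so it vanishes if $\kappa$ is small. Thus $\xi_j=\eta\beta^j$ with $\eta=\xi_0$. For small $\kappa$, the last display now gives
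\[
 \eta\ne0,\qquad|\eta'|\le\varepsilon_0,\qquad L\Delta(\eta)^2\le1,\qquad|s-\eta|\le\beta^{-2L}.
\]
Since $\widehat\nu$ is Lipschitz, \eqref{eq:lattice-decay} yields
$b\le|\widehat\nu(s\beta^L)|\le CL^{-1/2}+C\beta^{-L}$. Hence $\Lambda b^2\le C$.
\end{proof}

\subsection{Moments of the atom masses}

The exponent $d/(d-2)$ equals $1+2/(2m)$. It agrees with the critical moment exponent of Junk and Lacoin \cite{JL} for directed polymers with $2m$ transverse dimensions. The use of rare stretches of very large weight below is modeled on their argument.

\begin{proposition}\label{prop:moments}
Put $p_k(y)=\PP(Y_k=y)$. If $\dimH\nu=1$, then
\[
 \sum_yp_k(y)^{1+s}\le\beta^{-ks}\qquad(k\ge1,\ 0<s\le1/m).
\]
\end{proposition}
\begin{proof}
Suppose that the inequality fails for some $k$ and $s$. For a probability vector $\omega$ on the values of $Y_k$, put
\[
 g=\sum_y\omega(y)\log\bigl(\beta^kp_k(y)\bigr),\qquad
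 D=\sum_y\omega(y)\log\frac{\omega(y)}{p_k(y)}\ge0.
\]
If $\omega$ is proportional to $p_k^{1+s}$, then $sg-D=\log(\beta^{ks}\sum_yp_k(y)^{1+s})>0$. Hence $g>mD$. By continuity we may choose a rational $\omega$ with $g>mD$.

Let $n$ be a large multiple of its denominators, and put $\ell=kn$. Let $\mathcal T$ be the set of $n$-tuples with empirical distribution $\omega$. Under $p_k^{\otimes n}$ each of them has probability $\beta^{-\ell}e^{ng}$. By Stirling's formula, their total probability is
\begin{equation}\label{eq:type}
 p=\#\mathcal T\cdot\beta^{-\ell}e^{ng}=e^{-nD+O(\log n)}.
\end{equation}

Cut the digit sequence into blocks of length $\ell$. Each block determines an $n$-tuple of copies of $Y_k$, and we mark the block if this tuple lies in $\mathcal T$. Cutting after each marked block gives independent, identically distributed cycles. The number $T$ of blocks in a cycle is geometric with mean $1/p$.

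The \emph{code} of a cycle consists of $T$, the tuple of its last block, and the sum $Y_{(T-1)\ell}$ formed from its other digits. The first item has entropy at most $\log(1/p)+1$. By \eqref{eq:type}, the second has entropy at most $\log p+\ell\log\beta-ng$. Given $T$, the unmarked blocks are independent, so each unit-circle conjugate of the third item has variance at most $CT\ell^2$. Lemma~\ref{lem:garsia}(iii) and Jensen's inequality bound its entropy given $T$ by
\[
 (1/p-1)\ell\log\beta+m\log(1/p)+O(\log n).
\]
Adding the three bounds, we obtain
\[
 H(\mathrm{code})\le p^{-1}\ell\log\beta-n(g-mD)+O(\log n).
\]
Fix $n$ so large that $pH(\mathrm{code})<\ell\log\beta$.

For large $M$, let $\tau$ be the number of blocks in the first $\lfloor pM\rfloor$ cycles. Then $\EE|\tau-M|=O(\sqrt M)$. The codes of these cycles determine $\tau$ and $Y_{\tau\ell}$. Together with the $|\tau-M|\ell$ digits between positions $\tau\ell$ and $M\ell$, they determine $Y_{M\ell}$. Therefore
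\[
 H(Y_{M\ell})\le pMH(\mathrm{code})+O(\sqrt M)<M\ell\log\beta
\]
for large $M$. This contradicts Lemma~\ref{lem:garsia}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}(b)]
Write $q=1+s$, so that $0<s\le1/m$. By \eqref{eq:Y} and Lemma~\ref{lem:garsia}(ii), the mass of a grid interval of length $\beta^{-n}$ is bounded by a sum of at most $Cn^{2m}$ numbers $p_n(y)$. Each $y$ occurs for a bounded number of intervals. H\"older's inequality and Proposition~\ref{prop:moments} give $\sum_I\nu(I)^q\le Cn^{2ms}\beta^{-ns}$. Hence $D_q(\nu)=1$.
\end{proof}

\subsection{The convolution square}

This part rests on results of Varj\'u. For a bounded random variable $Z$, let $f_u$ be the density of $Z+2^{-u}U$, where $U$ is independent of $Z$ and uniform on $[0,1]$. Put
\[
 F_Z(u)=\int f_u\log_2f_u,\qquad \alpha_Z(u)=F_Z(u)-F_Z(u-1).
\]
In the notation of \cite{Varju}, $\alpha_Z(u)=1-H(Z;2^{-u}|2^{1-u})$. We use three facts from \cite[Section~2 and Theorem~2]{Varju}, in which $Z$ and $W$ are bounded and independent.
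\begin{enumerate}
\item[(V1)] $F_Z$ is Lipschitz, and $F_Z(u+\log_2k)\ge F_Z(u)$ for integers $k\ge1$.
\item[(V2)] $\alpha_{Z+W}\le\alpha_Z$.
\item[(V3)] Let $0<\varepsilon<1/2$. If $\alpha_Z$ and $\alpha_W$ are at most $\varepsilon$ within distance $3\log_2(1/\varepsilon)$ of $u$, then $\alpha_{Z+W}(u)\le C\varepsilon^2(\log_2(1/\varepsilon))^3$, with an absolute constant $C$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:full}(c)]
Write $F=F_X$ and $\alpha=\alpha_X$. Since $X$ is bounded, $F\ge-C$ on $[0,\infty)$. Also $F(u)=u-H(\lfloor2^uX\rfloor)/\log2+O(1)$. Parts (i) and (ii) of Lemma~\ref{lem:garsia} therefore give $F(u)\le C\log u$ for $u\ge2$. The variable $X$ is the sum of $a_0$ and an independent copy of $X/\beta$, so (V2) gives $\alpha(u)\le\alpha(u-\log_2\beta)$.

For large $u$, let $w$ be the least multiple of $\log_2\beta$ above $\log_2u$. The number $w-1$ is within $C/u$ of $\log_2k$ for some integer $k\ge1$. Hence (V1) gives $F(x-1)\ge F(x-w)-C/u$ for all $x$. For $0\le j<\lfloor u/w\rfloor$ it follows that
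\[
 \alpha(u)\le\alpha(u-jw)\le F(u-jw)-F(u-(j+1)w)+C/u.
\]
Summing over $j$ yields $\alpha(u)\le C(\log u)^2/u$.

Let $Z$ have law $\nu*\nu$. By (V3), $\alpha_Z(n)\le C(\log n)^7/n^2$ for large $n$. This is summable, so $F_Z(n)$ is bounded above. The densities of $Z+2^{-n}U$ have a common compact support and bounded $\int f\log f$, and are therefore uniformly integrable. Their weak limit $\nu*\nu$ is absolutely continuous.
\end{proof}

\end{document}
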